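\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}

\title{A short proof of an optimal-order upper bound\\ for the dilute Fermi gas with hard cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the energy density of the dilute spin-$\frac12$ Fermi gas exceeds that of the free gas by at most $8\pi a\rho_\up\rho_\dn+O(a^2\rho^{7/3})$. The interaction is any non-negative, radial, compactly supported potential, and may have a hard core. This contains a theorem of Lauritsen, who obtained the error $O_\delta(a^2\rho^{7/3}(a^3\rho)^{-\delta})$ for every $\delta>0$ by a cluster expansion. Our trial state is normalized by construction, so we need neither an expansion nor a division into small boxes.
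\end{abstract}

\section{Introduction}

Let $v:\R^3\to[0,\infty]$ be measurable, radial and compactly supported, and let $\Lambda=(0,L)^3$. For $X\in\Lambda^n$ and $Y\in\Lambda^{n'}$, let $V(X,Y)$ be the sum of $v(z-z')$ over all unordered pairs of the $n+n'$ particles. The ground state energy is
\[
E_L(n,n')=\inf_\psi\int\big(|\nabla\psi|^2+V|\psi|^2\big)\,dX\,dY .
\]
The infimum is over normalized $\psi\in H^1_0(\Lambda^{n+n'})$ that are antisymmetric in $X$ and in $Y$ separately. We use the conventions $\infty\cdot0=0$ and $E_L(0,0)=0$. The energy density $e(\rho_\up,\rho_\dn)$ is the limit of $L^{-3}E_L(n_\up,n_\dn)$ as $L\to\infty$ and $n_\sigma/L^3\to\rho_\sigma$. It exists and does not depend on the boundary conditions \cite{Rob}. Put $\rho=\rho_\up+\rho_\dn$. For $v=0$ the energy density is
\[
e_0(\rho_\up,\rho_\dn)=\tfrac35(6\pi^2)^{2/3}\big(\rho_\up^{5/3}+\rho_\dn^{5/3}\big).
\]
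As in \cite{Lau}, the $s$- and $p$-wave scattering lengths $a$ and $a_p$ are defined by
\begin{equation}\label{eq:scat}
4\pi a=\inf Q_0,\qquad 12\pi a_p^3=\inf Q_1,\qquad
Q_j(h)=\int_{\R^3}\big(|\nabla h|^2+\tfrac12v|h|^2\big)|x|^{2j}\,dx,
\end{equation}
where the infima are over functions $h$ tending to $1$ at infinity.

\paragraph{Known results.}
Lieb, Seiringer and Solovej \cite{LSS} proved that $e=e_0+8\pi a\rho_\up\rho_\dn+o(a\rho^2)$ as $\rho\to0$. The error in their upper bound is $O(a\rho^2(a^3\rho)^{2/27})$. For smooth $v$, Falconi, Giacomelli, Hainzl and Porta \cite{FGHP} improved the error by Bogoliubov theory, and Giacomelli \cite{Gia} reached the optimal order $\rho^{7/3}$. For $v\in L^2$, Giacomelli, Hainzl, Nam and Seiringer \cite{GHNS1,GHNS2} proved the formula of Huang and Yang \cite{HY} for the term of order $a^2\rho^{7/3}$. The results in \cite{FGHP,Gia,GHNS1,GHNS2} exclude hard cores.

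For general $v$, the best upper bound we know of is Lauritsen's \cite{Lau}: for every $\delta>0$ and sufficiently small $a^3\rho$,
\begin{equation}\label{eq:lau}
e\le e_0+8\pi a\rho_\up\rho_\dn+O_\delta\big(a\rho^2(a^3\rho)^{1/3-\delta}\big),
\end{equation}
with a constant that depends on $v$ only through $a_p/a$. His proof builds on \cite{LS} and establishes the convergence of a fermionic cluster expansion for a Jastrow state. It uses tree-graph and determinant bounds, Lebesgue constants of polyhedra approximating the Fermi ball, the evaluation of diagrams up to arbitrarily high order, and a gluing of boxes.

\paragraph{What is new.}
We prove a stronger statement with none of these tools.

\begin{theorem}\label{thm}
There are universal constants $c,C>0$ such that, for every $v$ as above and all densities with $\rho\max(a,a_p)^3\le c$,
\[
e(\rho_\up,\rho_\dn)\le e_0(\rho_\up,\rho_\dn)+8\pi a\rho_\up\rho_\dn
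+C\big(a^2\rho^{7/3}+a_p^3\rho^{8/3}\big).
\]
\end{theorem}

The error equals $Ca\rho^2(a^3\rho)^{1/3}\big[1+(a_p/a)^3(a^3\rho)^{1/3}\big]$. Thus Theorem~\ref{thm} gives \eqref{eq:lau} with the same uniformity in $v$, and also for $\delta=0$. For hard cores the case $\delta=0$ appears to be new. The order $a^2\rho^{7/3}$ cannot be improved in general, by \cite{GHNS2}.

\paragraph{The idea.}
The difficulty with a Jastrow state is its norm, which is exponentially small in the volume and has to be cancelled. We avoid it by building a mixed state in four steps, each of which preserves total probability.
\begin{enumerate}
\item Put the spin-down particles in the free Fermi sea.
\item Delete those that have a very close neighbour.
\item For each configuration of the survivors, put the spin-up particles in one \emph{normalized} Slater determinant that avoids them.
\item Delete the spin-up particles that have a very close spin-up neighbour.
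\end{enumerate}
Step 3 is a one-body problem. By the Pauli principle, steps 2 and 4 remove very few particles, and we compensate by starting with a small surplus. Only one- and two-particle densities of Slater determinants enter the computation.

Several ingredients are borrowed. The nearest-neighbour factor $F_Z$ below is in the spirit of Dyson \cite{Dys}. The Gram matrix $M_Z$, the idea of bounding it for separated configurations, and the use of \eqref{eq:L4} and \eqref{eq:pauli} come from \cite{LSS}. Step 3 is an ansatz of Born--Oppenheimer type. The deletion is a smooth version of Mat\'ern's thinning of a point process \cite{Mat}, carried out with the IMS formula \cite[Section 3.1]{CFKS}. All the estimates are proved below.

\section{Preliminaries}

We may assume that $\rho>0$ and that $v$ is not zero almost everywhere, so that $a>0$. Set
\[
\ell=\max(a,a_p),\qquad s=48\ell,\qquad b=\rho^{-1/3},\qquad
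\eps=a^2\rho^{7/3}+\ell^3\rho^{8/3}.
\]
Throughout, $C$ denotes universal constants, and $\rho\ell^3\le c$ with $c<1$ a sufficiently small universal constant. Since $\eps\le2a^2\rho^{7/3}+a_p^3\rho^{8/3}$, it suffices to prove the theorem with error $C\eps$.

Fix integers $n_\sigma=n_\sigma(L)$ with $n_\sigma/L^3\to\rho_\sigma$. We start from the slightly larger particle numbers
\[
N_\sigma=n_\sigma+m,\qquad m=\lceil\rho^2\ell^3L^3\rceil .
\]
Thus $N_\sigma/L^3\to\rho_\sigma+\rho^2\ell^3<2\rho$. We always take $L$ large, depending on all other parameters.

\subsection{The scattering function}

The infima in \eqref{eq:scat} are attained by radial functions $h_0,h_1$ with values in $[0,1]$; see \cite[Appendix A]{LY}, where $Q_1$ corresponds to dimension five. We need only the following weak form of the standard pointwise bounds:
\begin{equation}\label{eq:h}
1-h_0(x)\le 2a/|x|,\qquad 1-h_1(x)\le 2a_p^3/|x|^3 .
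\end{equation}
To see this, let $h=h_j$ take the value $t$ at radius $r$. Minimality and homogeneity give $Q_j(\min(h,t))\ge t^2Q_j(h)$. Hence
\[
2(1-t)Q_j(h)\ge Q_j(h)-Q_j(\min(h,t))
\ge\int|\nabla\max(h,t)|^2|x|^{2j}\,dx\ge4\pi(2j+1)r^{2j+1}(1-t)^2 .
\]
The last step is the Cauchy--Schwarz inequality in the radial variable on $(r,\infty)$. This proves \eqref{eq:h}.

Define
\[
f=\min\Big(1,\frac{h_0}{1-2a/b}\Big),\qquad g=1-f^2,\qquad w=2|\nabla f|^2+vf^2 .
\]
We have $h_0\le f\le1$. By \eqref{eq:h}, $f=1$ for $|x|\ge b$, and $h_1\ge\frac12$ for $|x|\ge s$. Therefore
\begin{equation}\label{eq:gw}
0\le g(x)\le\frac{4a}{|x|},\qquad \|g\|_1\le8\pi ab^2,\qquad
\|w\|_1\le\frac{8\pi a}{(1-2a/b)^2},\qquad
\int_{|x|>s}v(x)|x|^2\,dx\le Ca_p^3 .
\end{equation}

\subsection{The free Fermi sea}

Let $u_1,u_2,\dots$ be the Dirichlet eigenfunctions $(2/L)^{3/2}\prod_{\nu=1}^3\sin(k^\nu x^\nu)$, with $k\in\frac\pi L\mathbb N^3$, ordered by their eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Put
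\[
p_\sigma(x)=(u_\alpha(x))_{\alpha\le N_\sigma}\in\R^{N_\sigma},\qquad
K_\sigma=\sum_{\alpha\le N_\sigma}\lambda_\alpha,\qquad K=K_\up+K_\dn,\qquad
k_F^2=\max_\sigma\lambda_{N_\sigma}.
\]
Counting lattice points gives $k_F\le C\rho^{1/3}$ and $K/L^3\to e_0(\rho_\up+\rho^2\ell^3,\rho_\dn+\rho^2\ell^3)$. Hence
\begin{equation}\label{eq:K}
K\le L^3\big(e_0(\rho_\up,\rho_\dn)+C\eps\big).
\end{equation}
Since $u_\alpha^2\le8/L^3$ and $|\nabla u_\alpha|^2\le8\lambda_\alpha/L^3$, we have
\begin{equation}\label{eq:p}
|p_\sigma(x)|^2\le C\rho,\qquad |p_\sigma(x)-p_\sigma(x')|^2\le C\rho^{5/3}|x-x'|^2 .
\end{equation}
Moreover, $\int u_\alpha^2u_\beta^2=(3/2)^jL^{-3}$ if the two wave vectors agree in exactly $j$ components. Only $O(L^5)$ pairs $\alpha,\beta\le N_\sigma$ have $j>0$, so
\begin{equation}\label{eq:L4}
\int_\Lambda|p_\sigma|^4=N_\sigma^2L^{-3}+O(L^2).
\end{equation}

\subsection{Slater determinants}

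Suppose that $q:\Lambda\to\R^N$ has orthonormal components. Its Slater determinant $q_1\wedge\dots\wedge q_N=(N!)^{-1/2}\det[q_\alpha(x_i)]$ is normalized. It has one-particle density $|q(x)|^2$, and its density of ordered pairs is
\begin{equation}\label{eq:pair}
|q(x)|^2|q(x')|^2-\big(q(x)\cdot q(x')\big)^2 .
\end{equation}
Let $D_\sigma$ be the Slater determinant of $p_\sigma$.

Suppose now that $q=FBp_\sigma$, where $F$ is a function with $0\le F\le1$ and $B$ is a constant matrix with $\|B\|^2\le2$. Then \eqref{eq:pair} is $F(x)^2F(x')^2$ times the squared area of the parallelogram spanned by $Bp_\sigma(x)$ and $B(p_\sigma(x')-p_\sigma(x))$. By \eqref{eq:p}, it is at most $C\rho^{8/3}|x-x'|^2$. So for every function $U\ge0$,
\begin{equation}\label{eq:pauli}
\int\sum_{i\ne j}U(x_i-x_j)\,(q_1\wedge\dots\wedge q_{N_\sigma})^2\,dX
\le CL^3\rho^{8/3}\int_{\R^3}U(x)|x|^2\,dx .
\end{equation}

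\section{A Fermi sea among separated particles}

Call $Z=(z_1,\dots,z_n)\in\Lambda^n$ \emph{separated} if $|z_j-z_k|>s$ for all $j\ne k$. In this section $p=p_\up$ and $N=N_\up$. Define
\[
F_Z(x)=\min_jf(x-z_j),\qquad M_Z=\int_\Lambda F_Z(x)^2\,p(x)p(x)^{\mathsf T}\,dx ,
\]
with $F_Z=1$ if $n=0$.

\begin{lemma}\label{lem:gram}
If $Z$ is separated, then $\frac12\le M_Z\le1$ as an $N\times N$ matrix.
\end{lemma}

\begin{proof}
The upper bound holds because $F_Z^2\le1$. For the lower bound, let $d(x)=\min_j|x-z_j|$. On the disjoint balls $|x-z_j|<s/2$ set
\[
A(x)=\frac{x-z_j}{|x-z_j|}-\frac{2(x-z_j)}s,
\]
and set $A=0$ elsewhere. This vector field satisfies $|A|\le1$ and vanishes on the boundaries of the balls. Inside the balls $\operatorname{div}A=2/d-6/s$, and outside them $2/d\le4/s$. Thus $2/d\le6/s+\operatorname{div}A$ almost everywhere.

Let $\eta\in\R^N$ be a unit vector and let $u=\eta\cdot p$, extended by zero to $\R^3$. Then $\|u\|_2=1$ and $\|\nabla u\|_2\le k_F$. By \eqref{eq:gw}, $1-F_Z^2\le4a/d$. Integrating by parts,
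\[
\eta\cdot(1-M_Z)\eta=\int(1-F_Z^2)u^2
\le2a\Big(\frac6s-2\int uA\cdot\nabla u\Big)
\le\frac{12a}s+4ak_F\le\frac12 .\qedhere
\]
\end{proof}

For separated $Z$, the components of $F_ZM_Z^{-1/2}p$ are orthonormal. Their Slater determinant is
\begin{equation}\label{eq:Phi}
\Phi_Z(X)=(\det M_Z)^{-1/2}\,D_\up(X)\prod_{i=1}^NF_Z(x_i).
\end{equation}
It is real, normalized in $X$, antisymmetric in $X$ and symmetric in $Z$. By Lemma~\ref{lem:gram}, it satisfies \eqref{eq:pauli}.

Since $f$ is bounded and $\nabla f\in L^2$, the function $F_Z(x)$ is bounded and $H^1$ in $(x,Z)$. Also, $Z\mapsto F_Z\in L^2(\Lambda)$ is Lipschitz, hence differentiable almost everywhere, and $Z\mapsto M_Z$ is Lipschitz. We extend \eqref{eq:Phi} to all $Z$ by replacing $\det M_Z$ with $\max(\det M_Z,2^{-N})$. Then $\Phi_Z(X)$ is bounded and $H^1$ in $(X,Z)$. Its values at non-separated $Z$ play no role.

\begin{lemma}\label{lem:energy}
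For almost every separated $Z$,
\[
\int\Big(|\nabla_X\Phi_Z|^2+|\nabla_Z\Phi_Z|^2+\sum_{i,j}v(x_i-z_j)\Phi_Z^2\Big)dX\le K_\up+W(Z),
\]
where
\[
W(Z)=\sum_j\int_\Lambda w(x-z_j)|p(x)|^2\,dx
+2\sum_{j,k}\iint_{\Lambda^2}w(x-z_j)\big(p(x)\cdot p(x')\big)^2g(x'-z_k)\,dx\,dx' .
\]
\end{lemma}

\begin{proof}
Fix $Z$ and write $F=F_Z$, $M=M_Z$ and $\xi=M^{-1/2}p$. Then $\Phi_Z=\phi_1\wedge\dots\wedge\phi_N$, with orthonormal orbitals $\phi_\alpha=F\xi_\alpha$.

\emph{The gradient in $X$.} We have $|\nabla\phi_\alpha|^2=|\nabla F|^2\xi_\alpha^2+\nabla(F^2\xi_\alpha)\cdot\nabla\xi_\alpha$. Also $-\Delta p=Hp$, where $H=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$. Summing over $\alpha$ and integrating by parts gives
\begin{equation}\label{eq:gradX}
\int|\nabla_X\Phi_Z|^2\,dX=\int|\nabla_xF|^2|\xi|^2+\int F^2\,p\cdot M^{-1}Hp .
\end{equation}
The last integral is $\operatorname{Tr}(M^{-1}HM)=\operatorname{Tr}H=K_\up$.

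\emph{The gradient in $Z$.} Let $\partial$ be the derivative in one coordinate of $Z$. Keep $\xi$ fixed and put $\Theta_{Z'}=F_{Z'}\xi_1\wedge\dots\wedge F_{Z'}\xi_N$. Then $\Phi_{Z'}=\Theta_{Z'}/\|\Theta_{Z'}\|_2$ for $Z'$ near $Z$, and $\|\Theta_Z\|_2=1$. So $\partial\Phi_Z$ is the component of $\partial\Theta_Z$ orthogonal to $\Phi_Z$. That is,
\[
\partial\Phi_Z=\sum_\alpha\phi_1\wedge\dots\wedge\phi_{\alpha-1}\wedge\Pi(\xi_\alpha\partial F)\wedge\phi_{\alpha+1}\wedge\dots\wedge\phi_N ,
\]
where $\Pi$ projects onto the orthogonal complement of $\phi_1,\dots,\phi_N$. The summands are mutually orthogonal, because $\phi_\alpha$ is unoccupied in the $\alpha$-th one and occupied in all the others. Hence $\|\partial\Phi_Z\|_2^2\le\sum_\alpha\|\xi_\alpha\partial F\|_2^2$, and
\begin{equation}\label{eq:gradZ}
\int|\nabla_Z\Phi_Z|^2\,dX\le\int|\nabla_ZF|^2|\xi|^2 .
\end{equation}

\emph{The sum.} The potential term equals $\sum_j\int v(x-z_j)F^2|\xi|^2$, and $F(x)\le f(x-z_j)$ for each $j$. The gradient of a minimum of finitely many functions is almost everywhere the gradient of one of them, so
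\[
|\nabla_xF|^2+|\nabla_ZF|^2\le2\sum_j|\nabla f(x-z_j)|^2 .
\]
By \eqref{eq:gradX} and \eqref{eq:gradZ}, the left side in the lemma is therefore at most
\[
K_\up+\sum_j\int w(x-z_j)|\xi(x)|^2\,dx .
\]
Finally, Lemma~\ref{lem:gram} gives $M^{-1}\le1+2(1-M)$, so
\[
|\xi(x)|^2=p(x)\cdot M^{-1}p(x)\le|p(x)|^2+2\int\big(p(x)\cdot p(x')\big)^2\big(1-F(x')^2\big)\,dx' .
\]
The claim follows from $1-F(x')^2\le\sum_kg(x'-z_k)$.
\end{proof}

\section{Deleting close particles}

For $X\in\Lambda^N$ and $S\subset\{1,\dots,N\}$, write $X_S=(x_i)_{i\in S}$. Let $I(X)$ be the number of ordered pairs $i\ne j$ with $|x_i-x_j|<2s$.

\begin{lemma}\label{lem:delete}
For each $N\ge2$ there are Lipschitz functions $\chi_S:\Lambda^N\to[0,1]$, indexed by the subsets $S\subset\{1,\dots,N\}$, such that:
\begin{enumerate}
\item[(i)] $\sum_S\chi_S^2=1$, and $\sum_S|\nabla\chi_S|^2\le5s^{-2}I$ almost everywhere;
\item[(ii)] $\chi_S$ is symmetric in the variables $X_S$;
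\item[(iii)] if $\chi_S(X)\ne0$, then $X_S$ is separated and $N-|S|\le I(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_i=\min_{j\ne i}|x_i-x_j|$, and set
\[
\theta_i=\frac\pi2\min\big(1,(d_i/s-1)_+\big),\qquad
\chi_S=\prod_{i\in S}\sin\theta_i\prod_{i\notin S}\cos\theta_i .
\]
Permuting the particles permutes the $\theta_i$, which gives (ii). If $\chi_S\ne0$, then $d_i>s$ for $i\in S$ and $d_i<2s$ for $i\notin S$. This gives (iii).

The vector $(\chi_S)_S$ is the tensor product of the unit vectors $(\sin\theta_i,\cos\theta_i)$, each of which is orthogonal to its derivatives. Hence $\sum_S\chi_S^2=1$ and $\sum_S|\nabla\chi_S|^2=\sum_i|\nabla\theta_i|^2$. Since $|\nabla d_i|^2\le2$, we have $|\nabla\theta_i|^2\le\frac{\pi^2}{2s^2}\mathbf 1_{d_i<2s}$ almost everywhere. This gives (i).
\end{proof}

\section{Proof of Theorem \ref{thm}}

\paragraph{Step 1: the trial state.}
For $S\subset\{1,\dots,N_\up\}$ and $T\subset\{1,\dots,N_\dn\}$, define
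\[
\Psi_{S,T}(X,Y)=\chi_S(X)\,\Phi_{Y_T}(X)\,\chi_T(Y)\,D_\dn(Y),
\qquad X\in\Lambda^{N_\up},\ Y\in\Lambda^{N_\dn}.
\]
This function is $D_\up(X)D_\dn(Y)$ times a product of bounded $H^1$ functions, so it lies in $H^1_0$. It vanishes unless $X_S$ and $Y_T$ are each separated.

Sum $\Psi_{S,T}^2$ over $S$, then integrate over $X$, then sum over $T$, and finally integrate over $Y$. Each operation removes one factor, and the result is $1$. So $\Psi_{S,T}(X,Y)^2$ is a probability density for $(S,X,T,Y)$. We write $\Prob$ and $\E$ for the corresponding probability and expectation. The same computation shows that
\begin{equation}\label{eq:law}
Y\text{ has density }D_\dn^2,\qquad\text{and given }(T,Y),\ X\text{ has density }\Phi_{Y_T}^2 .
\end{equation}

The function $\Psi_{S,T}$ is antisymmetric in $X_S$ and in $Y_T$. If we freeze the other variables, it becomes an unnormalized trial function for $E_L(|S|,|T|)$. Apply the variational principle, integrate over the frozen variables, add their non-negative kinetic energy, and sum over $S$ and $T$. This gives
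\begin{equation}\label{eq:var}
\E\,E_L(|S|,|T|)\le\sum_{S,T}\int|\nabla\Psi_{S,T}|^2\,dX\,dY+\E\,V(X_S,Y_T).
\end{equation}

\paragraph{Step 2: its energy.}
If $\psi$ is a real function and $\omega$ takes values in the unit sphere of a real Hilbert space, then $\langle\omega,\nabla\omega\rangle=0$, and so
\[
\|\nabla(\psi\omega)\|^2=|\nabla\psi|^2+\psi^2\|\nabla\omega\|^2 .
\]
We apply this three times: with $\omega=(\chi_S(X))_S$, then with $\omega=\Phi_{Y_T}\in L^2(dX)$ for the derivatives in $Y$, and then with $\omega=(\chi_T(Y))_T$. The second application is on the open set where $Y_T$ is separated; outside it, $\chi_T$ and $\nabla\chi_T$ vanish almost everywhere. Using Lemma~\ref{lem:delete}(i) and $\int|\nabla D_\dn|^2=K_\dn$, we obtain
\[
\sum_{S,T}\int|\nabla\Psi_{S,T}|^2
\le K_\dn+\frac5{s^2}\,\E\big[I(X)+I(Y)\big]
+\E\Big[\big(\|\nabla_X\Phi_Z\|_2^2+\|\nabla_Z\Phi_Z\|_2^2\big)\big|_{Z=Y_T}\Big].
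\]
Let $v_s=v\mathbf 1_{|x|>s}$. Since $v\ge0$, and $X_S$ and $Y_T$ are each separated almost surely,
\[
V(X_S,Y_T)\le\sum_{i=1}^{N_\up}\sum_{j\in T}v(x_i-y_j)
+\sum_{i\ne j}v_s(x_i-x_j)+\sum_{i\ne j}v_s(y_i-y_j).
\]

By \eqref{eq:law}, the bound \eqref{eq:pauli} applies both to $Y$ and, conditionally, to $X$. Taking $U=\mathbf 1_{|x|<2s}$ gives
\begin{equation}\label{eq:I}
\E\big[I(X)+I(Y)\big]\le CL^3\ell^5\rho^{8/3}.
\end{equation}
Taking $U=v_s$ and using \eqref{eq:gw} shows that the two sums containing $v_s$ have expectation at most $CL^3\ell^3\rho^{8/3}$.

We insert these bounds in \eqref{eq:var} and apply Lemma~\ref{lem:energy} with $Z=Y_T$. All terms in $W$ are non-negative, so $W(Y_T)\le W(Y)$. Therefore
\begin{equation}\label{eq:mid}
\E\,E_L(|S|,|T|)\le K+\E\,W(Y)+CL^3\eps .
\end{equation}

\paragraph{Step 3: an expectation in the free gas.}
By \eqref{eq:law}, \eqref{eq:pair} and \eqref{eq:p}, the configuration $Y$ has one-particle density $|p_\dn|^2$ and pair density at most $C\rho^2$. By Young's inequality and \eqref{eq:L4}, the first sum in $W(Y)$ has expectation
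\[
\iint|p_\up(x)|^2w(x-y)|p_\dn(y)|^2\,dx\,dy
\le\|w\|_1\Big(\int|p_\up|^4\int|p_\dn|^4\Big)^{1/2}
\le L^3\|w\|_1\big(\rho_\up\rho_\dn+C\ell^3\rho^3\big).
\]
In the double sum, the terms with $j=k$ contribute at most $CN_\dn\rho^2\|w\|_1\|g\|_1$, because $(p_\up(x)\cdot p_\up(x'))^2\le C\rho^2$. By the bound on the pair density, the terms with $j\ne k$ have total expectation at most
\[
C\rho^2\|w\|_1\|g\|_1\iint\big(p_\up(x)\cdot p_\up(x')\big)^2\,dx\,dx'
=CN_\up\rho^2\|w\|_1\|g\|_1 .
\]
Using \eqref{eq:gw} and $b=\rho^{-1/3}$, we find
\begin{equation}\label{eq:W}
L^{-3}\,\E\,W(Y)\le\frac{8\pi a}{(1-2a/b)^2}\big(\rho_\up\rho_\dn+C\ell^3\rho^3+Cab^2\rho^3\big)
\le8\pi a\rho_\up\rho_\dn+C\eps .
\end{equation}

\paragraph{Step 4: fixing the particle numbers.}
Let $R=N_\up-|S|+N_\dn-|T|$ be the number of deleted particles. Lemma~\ref{lem:delete}(iii), \eqref{eq:I} and Markov's inequality give
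\[
k_F^2\,\E R\le CL^3\ell^5\rho^{10/3}\le CL^3\eps,\qquad
\Prob(R>m)\le\frac{\E R}m\le C\ell^2\rho^{2/3}\le\frac12 .
\]
Consider the random variable
\[
\Xi=E_L(|S|,|T|)-K+k_F^2R .
\]
It is non-negative, because $v\ge0$ and each deleted particle lowers the ground state energy of the free gas by at most $k_F^2$.

Next, $E_L$ is non-decreasing in both particle numbers, as one sees by freezing variables and using $v\ge0$. If $R\le m$, then $|S|\ge n_\up$ and $|T|\ge n_\dn$, and hence $\Xi\ge E_L(n_\up,n_\dn)-K$. Together with \eqref{eq:mid} and \eqref{eq:W}, this gives
\[
E_L(n_\up,n_\dn)-K\le\frac{\E\,\Xi}{\Prob(R\le m)}
\le L^3\big(1+C\ell^2\rho^{2/3}\big)\big(8\pi a\rho_\up\rho_\dn+C\eps\big).
\]
Since $a\ell^2\rho^{8/3}\le\eps$, we conclude from \eqref{eq:K} that, for all large $L$,
\[
L^{-3}E_L(n_\up,n_\dn)\le e_0(\rho_\up,\rho_\dn)+8\pi a\rho_\up\rho_\dn+C\eps .
\]
Letting $L\to\infty$ proves Theorem~\ref{thm}. \qed

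\end{document}
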